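\documentclass[onecolumn,10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\bb}{\vect{\beta}}
\newcommand{\bg}{\vect{\gamma}}
\newcommand{\be}{\vect{e}}
\newcommand{\by}{\vect{y}}
\newcommand{\bz}{\vect{z}}
\newcommand{\bP}{\vect{\Phi}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A Cut-Counting Proof of the Mixed-Coloring Guarantees for Mixtures of Sparse Linear Regressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Mixed-Coloring algorithm of Yin, Pedarsani, Chen, and Ramchandran learns a mixture of sparse linear regressions with $K$ non-zero coefficients in all. Their main theorem states that $\Theta(K)$ noiseless queries and $\Theta(K)$ time suffice to recover all but an arbitrarily small fraction $p^*$ of the coefficients. Its proof combines the Erd\H{o}s--R\'enyi giant component theorem, density evolution, and martingale concentration. We replace all three by one elementary union bound over cuts. The argument keeps the logarithmic dependence on $1/p^*$, lowers the failure probability from $\cO(1/K)$ to $e^{-\Omega(K)}$, and also yields the companion theorem for Gaussian noise. We make two one-line repairs to the algorithm, without which its guarantee of no false discovery can fail.
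\end{abstract}

\section{Introduction}
Mixture models describe data that come from several sources, with no record of which source produced which observation. In the query-based mixture of sparse linear regressions, the sources are unknown vectors $\bb^{(1)},\dots,\bb^{(L)}\in\mathbb{C}^n$ with $K$ non-zero elements in all. The learner chooses queries $\vect{x}_1,\dots,\vect{x}_m$ and receives
\[
y_i=\vect{x}_i^{\rm H}\bb^{(\ell_i)}+w_i .
\]
Here $w_i$ is noise, and the hidden labels $\ell_i\in[L]=\{1,\dots,L\}$ are i.i.d.\ with $\PP\{\ell_i=\ell\}=q_\ell$.

Yin, Pedarsani, Chen, and Ramchandran~\cite{YPCR} introduced the Mixed-Coloring algorithm for this problem and showed that, without noise, its sample and time complexities have the optimal order $\Theta(K)$. The algorithm first finds elements that are alone in some sparse query. It then links pairs of them that must share a label, takes the $L$ largest connected components, and enlarges these by peeling. The purpose of this paper is to give a short proof of its guarantees.

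\subsection{Proof Overview}
The proof in~\cite{YPCR} follows the algorithm stage by stage. It estimates the numbers of vertices and edges and invokes the Erd\H{o}s--R\'enyi theorem to obtain components of linear size. It then tracks the peeling through a tree approximation, a density evolution recursion, a fixed-point analysis, and a martingale bound.

Our starting point is that, for a large enough constant degree, the components already contain almost everything \emph{before peeling begins}. If they do not, then the support of some $\bb^{(\ell)}$ has a cut that the queries fail to detect. For a fixed cut we reveal the groups of queries one at a time and bound from below the chance that the next group detects it. Multiplying these bounds gives a probability small enough to sum over all cuts. No concentration inequality or limit theorem is involved.

\subsection{Organization}
Section~\ref{sec:main} states the theorems and Section~\ref{sec:related} reviews earlier work. Sections~\ref{sec:alg} and~\ref{sec:robust} specify the two algorithms, and Section~\ref{sec:con} concludes. The proofs are in Appendices~\ref{app:one} and~\ref{app:two}.

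\section{Main Results}\label{sec:main}
We work in the regime of~\cite{YPCR}. The parameter vectors are arbitrary but fixed before the queries are drawn, $K_\ell=|\supp(\bb^{(\ell)})|$, and $n$ and $K=\sum_\ell K_\ell$ tend to infinity. The number $L$ is constant, and there are constants $\alpha,q>0$ with $K_\ell\ge\alpha K$ and $q_\ell\ge q$ for all $\ell$. The algorithm is given $K$, $L$, $\alpha$, and $q$. Time means decoding time, with unit cost for arithmetic, for computing a phase, and for access to the stored design.

\begin{assumption}\label{asm:id}
If $\beta^{(\ell)}_j=\beta^{(\ell')}_j\neq0$ for some $j$, then $\ell=\ell'$.
\end{assumption}

\subsection{Guarantees for the Noiseless Setting}
\begin{theorem}\label{thm:one}
Let $w_i\equiv0$ and let Assumption~\ref{asm:id} hold. For every fixed $p^*\in(0,1)$ there is a constant $C=\cO(\log(3/p^*))$ such that, given $m\ge CK$ measurements, Mixed-Coloring runs in time $\Theta(K)$ and its estimates, suitably relabeled, satisfy the following for every $\ell\in[L]$.
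\begin{enumerate}
\item (No false discovery) Almost surely, $\hat\beta^{(\ell)}_j\in\{\beta^{(\ell)}_j,0\}$ for all $j\in[n]$.
\item (Support recovery) $\PP\{|\supp(\hat{\bb}^{(\ell)})|\ge(1-p^*)K_\ell\}\ge1-e^{-\Omega(K)}$.
\item (Element-wise recovery) $\PP\{\hat\beta^{(\ell)}_j=\beta^{(\ell)}_j\}\ge1-p^*-e^{-\Omega(K)}$ for every $j\in\supp(\bb^{(\ell)})$.
\end{enumerate}
\end{theorem}

This is Theorem~1 of~\cite{YPCR}, with $e^{-\Omega(K)}$ in place of $\cO(1/K)$. The algorithm is theirs, apart from a \emph{size check} on the selected components and one \emph{random phase} in the verification query. Section~\ref{sec:repair} shows that property~1 is false without these repairs, and they play no other role. Without the size check, our proof gives the same theorem except that property~1 holds with probability $1-e^{-\Omega(K)}$. The phase is unnecessary when $L\le2$.

The proof also allows $p^*=K^{-c}$ for a constant $c>1$. A single run then recovers all the vectors exactly, with probability $1-\cO(K^{-c})$, from $\cO(K\log K)$ measurements.

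\subsection{Guarantees for the Noisy Setting}
\begin{assumption}\label{asm:quant}
All non-zero elements lie in $\DD=\{\pm\Delta,\dots,\pm b\Delta\}$, for known constants $\Delta$ and $b$.
\end{assumption}

\begin{theorem}\label{thm:two}
Let $L=2$ and $q_1=q_2=1/2$, and let Assumptions~\ref{asm:id} and~\ref{asm:quant} hold. Let the noise be i.i.d.\ $\mathcal{N}(0,\sigma^2)$, with $\sigma$ known and $\Delta/\sigma\ge4/\sqrt3$. Fix $p^*\in(0,1)$ and $c\ge1$. With $\Theta(K\log^5n)$ measurements and time, Robust Mixed-Coloring has property~1 with probability $1-\cO(n^{-c})$. It has properties~2 and~3 with $e^{-\Omega(K)}$ replaced by $e^{-\Omega(K)}+\cO(n^{-c})$.
\end{theorem}

Since $K\le2n$, the last quantity is $\cO(1/K)$, so this contains Theorem~2 of~\cite{YPCR}.

\section{Related Work}\label{sec:related}
\subsection{Mixtures of Sparse Regressions}
We know of no proof of Theorem~\ref{thm:one} other than the original one. Krishnamurthy, Mazumdar, McGregor, and Pal~\cite{KMMP} have a short argument for a different algorithm, based on Vandermonde queries, which recovers real vectors exactly without Assumption~\ref{asm:id}. It takes $\Theta(K\log K)$ measurements and has no linear time bound, so it does not imply Theorem~\ref{thm:one}. That paper and the work of Mazumdar and Pal~\cite{MP} also treat noise under weaker assumptions than Theorem~\ref{thm:two}, but they decode by convex programming in dimension $n$. Support recovery for mixtures of regressions or of classifiers is studied in~\cite{GMP,LM}.

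\subsection{Sparse Graph Codes and Random Graphs}
The analysis in~\cite{YPCR} adapts that of PhaseCode~\cite{PYLR}, from which it takes its tree and concentration lemmas. A giant component stage also appears in the SUPER algorithm~\cite{CBJC}. Our method is older: union bounds over cuts are the classical route to connectivity and expansion of random graphs~\cite{ER,Pin}, and grouping small components into a balanced cut is folklore. The obstacle here is that both the vertices and the edges are random, and they are dependent. We handle them together, by a three-part cut and the exposure argument of Lemma~\ref{lem:cut}.

\subsection{Denoising and Verification}
For Theorem~\ref{thm:two}, the original proof cites the EM convergence theorem of~\cite{BWY} and the Johnson--Lindenstrauss lemma. We use only the $\tanh$ form of the EM update and its self-consistency, both standard~\cite{BWY,DTZ}, and Freivalds' observation~\cite{Fre} that a random two-valued vector detects a non-zero vector with probability at least $1/2$. Bernstein's inequality, used once in Appendix~\ref{app:two}, is the only result that we cite without proof.

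\section{Mixed-Coloring Algorithm for Noiseless Recovery}\label{sec:alg}
This section restates the algorithm of~\cite{YPCR} with the two repairs included.

\subsection{Primitives}
Let $r_1,\dots,r_n,s$ be independent and uniform on the unit circle; the original design has $s=1$. Let $W=e^{2\pi{\bf i}/n}$, and let $\bP$ be the $2\times n$ matrix whose $j$-th column is $r_j(1,W^{j-1})^{\rm T}$. Denote its rows by $\vect{\phi}_1,\vect{\phi}_2$ and the standard basis vectors by $\be_j$. In the noiseless setting put $\DD=\mathbb{C}\setminus\{0\}$. A \emph{bin} is a set $\cB_i\subseteq[n]$, and $\bz_{[i]}$ is the vector $\bz$ with its entries outside $\cB_i$ set to zero.

\textbf{Summation Check:} The three queries $\vect{x}^{\rm H}$ of a bin are $\vect{\phi}_1$, $\vect{\phi}_2$, and $\vect{\phi}_1+s\vect{\phi}_2$, restricted to the bin. Whenever respective answers satisfy $y_1+sy_2=y_3$, the bin \emph{stores} the vector $\by=(y_1,y_2)^{\rm T}$.

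\textbf{Indexing:} On input $\by$, return $(j,v)\in[n]\times\DD$ with $\by=v\bP\be_j$, if there is such a pair. This is the ratio test: $y_2/y_1$ determines $j$, and $v=y_1/r_j$.

\textbf{Guess-and-check:} Given a vector $\by$ stored in bin $i$ and a guess $\bg$ with $\bg_{[i]}\ne\vect{0}$, apply indexing to $\by-\bP\bg_{[i]}$. If it returns $(j,v)$ at a new location, meaning $\gamma_j=0$, we say that $\bg$ \emph{yields} $(j,v)$.

\subsection{Design of Query Vectors}
There are $M$ bins. Each coordinate independently joins a uniformly random set of $d$ of them, which gives a $d$-left regular bipartite graph. In each bin the first two queries are asked $R$ times each and the third $V$ times.

\subsection{Decoding Algorithm}
\begin{enumerate}
\item Run the summation check on all triples of answers in each bin.
\item Apply indexing to every stored vector. The distinct pairs returned (the singleton balls) are the vertices of a graph $\cG$.
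\item Join vertices $(j,v)$ and $(j',v')$ if the guess $v\be_j$ yields $(j',v')$.
\item Take the $L$ largest components of $\cG$ as the estimates, reading a set of pairs $(j,v)$ as the vector $\sum v\be_j$. \emph{Size check:} if there are fewer than $L$ components, or the chosen ones have at most $(1-\alpha)K$ vertices in all, output zero vectors and stop.
\item (Peeling) While some estimate yields a pair $(j,v)$, add $v\be_j$ to that estimate.
\end{enumerate}

\subsection{Choice of Design Parameters}
Let $R,V\ge1$ be any constants, and put
\begin{equation}\label{eq:par}
p=\min\Big\{p^*,\frac\alpha3\Big\},\qquad
d=\Big\lceil\frac{216}{\alpha q^3}\ln\frac{2e}{p^2}\Big\rceil,\qquad M=3dK .
\end{equation}
The design takes $CK$ measurements, where $C=3(2R+V)d$. Any further measurements are left unused.

\subsection{Why the Repairs Are Needed}\label{sec:repair}
Let $L\ge2$. With positive probability, every answer comes from $\bb^{(1)}$ and no bin meets its support twice. Without the size check, Step~4 then assigns $L$ elements of $\bb^{(1)}$ to $L$ different estimates, contrary to property~1.

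Next let $s=1$, $L=3$, $n$ even, and $j_0=n/2+1$. On a common support that avoids $j_0$, take
\[
(\beta^{(1)}_j,\beta^{(2)}_j,\beta^{(3)}_j)=(3-W^{j-1},\,4,\,3).
\]
Assumption~\ref{asm:id} holds, yet answers with the labels $1,2,3$ always pass the summation check. Peeling $\bb^{(3)}$ from such a pair leaves a vector of the form $(y,-y)^{\rm T}$. Since $W^{j_0-1}=-1$, Step~5 can report a non-existent element at $j_0$.

\section{Robust Mixed-Coloring Algorithm for Noisy Recovery}\label{sec:robust}
The robust algorithm of~\cite{YPCR} changes only the matrix $\bP$, the queries within a bin, and Step~1. We keep the parameters~\eqref{eq:par} and take $\DD$ from Assumption~\ref{asm:quant}.

\subsection{Design of Query Vectors}
Column $j$ of $\bP$ now consists of the $\lceil\log_2n\rceil$ binary digits of $j-1$, followed by $P_2=\lceil(2c+3)\log_2n\rceil$ independent uniform signs. The queries of a bin are the rows of $\bP$ and their pairwise sums, restricted to the bin. Each is asked in three batches of size $N$, a sufficiently large constant multiple of $\log^3n$. Indexing reads $j$ from the zero pattern of the binary part of $\by$, reads $v$ from one sign row, and checks that $v\in\DD$ and $\by=v\bP\be_j$.

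\subsection{Decoding Algorithm}
\textbf{Noise Reduction:} For each query, write $\langle\cdot\rangle_a$ for the average over the answers $y$ in batch $a$. Round $\langle y\rangle_1$ to the nearest point $\hat\mu$ of $\frac\Delta2\mathbb{Z}$, and put
\[
\theta_0=\sqrt{\max\{\langle(y-\hat\mu)^2\rangle_2-\sigma^2,\,0\}},\qquad
F(t)=\big\langle(y-\hat\mu)\tanh\big(t(y-\hat\mu)/\sigma^2\big)\big\rangle_3 .
\]
If $\theta_0<\Delta/4$, set $\hat\theta=0$. Otherwise apply the EM update $F$ to $\theta_0$ any fixed positive number of times, and round the result to the nearest point $\hat\theta$ of $\frac\Delta2\mathbb{Z}$. The \emph{denoised values} of the query are $\hat\mu\pm\hat\theta$.

\textbf{Consecutive Summation Check:} In each bin, go through the rows of $\bP$ whose two denoised values differ, ordering the values of the first such row arbitrarily. If the previous such row has values $(u_1,u_2)$, order the current values $(u_1',u_2')$ so that $u_1+u_1'$ and $u_2+u_2'$ are the denoised values of the sum of the two rows. The bin stores the vector of first values and the vector of second values.

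\section{Conclusions}\label{sec:con}
The order-optimality of Mixed-Coloring follows from one count of cuts, and peeling is not needed for it. What peeling and density evolution provide is a good numerical constant. For two balanced vectors and $p^*\approx5\times10^{-6}$, the computation in~\cite{YPCR} gives $C\approx33$, whereas~\eqref{eq:par} gives a value near $10^6$. Such numerical values are not part of the theorems, and our argument does not reproduce them.

\appendices
\section{Proof of Theorem~\ref{thm:one}}\label{app:one}
\subsection{Notation}
Let $S_\ell=\supp(\bb^{(\ell)})$. For $j\in S_\ell$, the pair $(j,\beta^{(\ell)}_j)$ is a \emph{ball of color $\ell$}. By Assumption~\ref{asm:id}, each ball has just one color. A \emph{subvector} of $\bb^{(\ell)}$ is obtained by setting some of its entries to zero.

Call a bin \emph{$\ell$-open} if each of its three queries is answered at least once by $\bb^{(\ell)}$. For fixed $\ell$, the bins are open independently of each other and of the design, with a common probability of at least $q^3$. Define a graph $\cG_\ell$ as follows. An index $j\in S_\ell$ is a vertex if some $\ell$-open bin meets $S_\ell$ in exactly $\{j\}$. Two vertices $j,j'$ are adjacent if some $\ell$-open bin meets $S_\ell$ in exactly $\{j,j'\}$.

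\subsection{Counting Cuts}
Fix $\ell$ and write $k=K_\ell$. Since $K\to\infty$, we may assume $k\ge2$. A \emph{cut} is a partition $(A,B,I)$ of $S_\ell$ with $|B|\ge k/3$; the parts $A$ and $I$ may be empty. A \emph{witness} for the cut is an $\ell$-open bin whose intersection with $S_\ell$ is either a single element of $I$, or one element of $A$ together with one of $B$.

\begin{lemma}\label{lem:cut}
A fixed cut with $|A\cup I|=u$ has no witness with probability at most $3\big(p^2/(2e)\big)^u$.
\end{lemma}
\begin{proof}
Let $U=A\cup I$. Call a set of bins \emph{light} if it receives at most half of the $du$ edges leaving $U$ in the bipartite graph, and at most half of the $d|B|$ edges leaving $B$. Split the bins into three blocks of $dK$. Each of the two conditions fails for at most one block, so some block is light. Let $E_t$ be the event that the first $t$ bins form a light set and include no witness. By symmetry among the blocks, the probability in question is at most $3\PP\{E_{dK}\}$.

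Let $t<dK$, and condition on the contents and openness of the first $t$ bins. The indices $j\in S_\ell$ join the next bin independently, with probabilities
\[
\lambda_j=\frac{\text{number of unused edges of }j}{M-t}\le\frac{d}{2dK}=\frac1{2K}.
\]
Write $\lambda(X)=\sum_{j\in X}\lambda_j$. Then $\lambda(S_\ell)\le1/2$, so $\prod_{j\in S_\ell}(1-\lambda_j)\ge1/2$. On $E_t$, at least half of the edges of $U$ and of $B$ are unused, so $\lambda(U)\ge u/(6K)$ and $\lambda(B)\ge|B|/(6K)\ge\alpha/18$. The next bin is then a witness with probability at least
\[
\frac{q^3}2\big(\lambda(I)+\lambda(A)\lambda(B)\big)\ge\frac{q^3}2\lambda(U)\lambda(B)\ge\frac{\alpha q^3u}{216K}.
\]
The events $E_t$ decrease with $t$. Hence $\PP\{E_{dK}\}\le\exp(-\alpha q^3du/216)\le(p^2/(2e))^u$, by~\eqref{eq:par}.
\end{proof}

Let $\cC_\ell$ be the component of $\cG_\ell$ with at least $(1-p)k$ vertices, and put $\cC_\ell=\emptyset$ if there is none. There cannot be two, because $p\le1/3$.

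\begin{lemma}\label{lem:giant}
$\PP\{\cC_\ell=\emptyset\}\le\delta$, where $\delta=5p^{\lfloor p\alpha K\rfloor+1}$.
\end{lemma}
\begin{proof}
Suppose that $\cC_\ell=\emptyset$. List the components of $\cG_\ell$ from largest to smallest, followed by the other elements of $S_\ell$ as one-element sets. Let $B$ be the union of the shortest initial part of the list that has at least $k/3$ elements. If $B$ is the first set alone, then $|B|<(1-p)k$. Otherwise every listed set has fewer than $k/3$ elements, and $|B|<2k/3\le(1-p)k$. Split $S_\ell\setminus B$ into the set $A$ of vertices and the set $I$ of non-vertices. This is a cut with $|A\cup I|>pk$.

It has no witness. A witness of the first kind would make an element of $I$ a vertex. If $A\ne\emptyset$, then $B$ is a union of components, and a witness of the second kind would give an edge leaving $B$.

For $u>pk$ there are at most $\binom ku2^u\le(2e/p)^u$ cuts with $|A\cup I|=u$. Lemma~\ref{lem:cut} therefore gives $\PP\{\cC_\ell=\emptyset\}\le\sum_{u>pk}3p^u\le\delta$.
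\end{proof}

\subsection{Correctness of the Decoder}
Let $\cZ$ be the finite set of vectors $(\bb^{(\ell)}-\bg)_{[i]}$, where $\ell\in[L]$, $i\in[M]$, and $\bg$ is a subvector of any one parameter vector. We need two facts about the primitives.
\begin{itemize}
\item[(T1)] Every vector stored in bin $i$ equals $\bP\bb^{(\ell)}_{[i]}$ for some $\ell$. If the bin is $\ell$-open, then $\bP\bb^{(\ell)}_{[i]}$ is stored.
\item[(T2)] If $\bz\in\cZ$, $v\in\DD$, and $\bP\bz=v\bP\be_j$, then $\bz=v\be_j$.
\end{itemize}

\begin{lemma}\label{lem:tests}
In the noiseless setting, (T1) and (T2) hold almost surely.
\end{lemma}
\begin{proof}
Fix the bins and the labels. A fixed non-zero linear form in $r_1,\dots,r_n$ is almost surely non-zero, and we apply this to finitely many forms. Answers with labels $\ell_1,\ell_2,\ell_3$ pass the check in bin $i$ exactly when
\[
\sum_{j\in\cB_i}r_j\Big[\big(\beta^{(\ell_1)}_j-\beta^{(\ell_3)}_j\big)+sW^{j-1}\big(\beta^{(\ell_2)}_j-\beta^{(\ell_3)}_j\big)\Big]=0 .
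\]
This holds if the labels are equal. Conversely, it almost surely forces every bracket to vanish. Since $s$ has a continuous distribution, this in turn almost surely forces $\bb^{(\ell_1)}_{[i]}=\bb^{(\ell_2)}_{[i]}$, which proves (T1). (If $L\le2$, two of the labels coincide, and the last step also holds for $s=1$.) For (T2), the equation $\bP\bz=v\bP\be_j$ implies $\sum_hr_h(W^{h-1}-W^{j-1})z_h=0$. Almost surely this forces $z_h=0$ for all $h\ne j$, and then $z_j=v$.
\end{proof}

\begin{lemma}\label{lem:dec}
Assume (T1) and (T2). After relabeling, each $\hat{\bb}^{(\ell)}$ is a subvector of $\bb^{(\ell)}$. If $\cC_1,\dots,\cC_L$ are all non-empty, then the size check is passed and $\cC_\ell\subseteq\supp(\hat{\bb}^{(\ell)})$ for every $\ell$.
\end{lemma}
\begin{proof}
By (T1), and (T2) with $\bg=\vect{0}$, every vertex of $\cG$ is a ball. Suppose that a subvector $\bg$ of $\bb^{(\ell')}$ yields $(j,v)$ from the stored vector $\bP\bb^{(\ell)}_{[i]}$. By (T2), $\bb^{(\ell)}_{[i]}=\bg_{[i]}+v\be_j$. Since $\bg_{[i]}\ne\vect{0}$ and $\gamma_j=0$, the vectors $\bb^{(\ell)}$ and $\bb^{(\ell')}$ share a non-zero element. Thus $\ell=\ell'$, and $(j,v)$ is a ball of that color. It follows that each component of $\cG$ has a single color, and that Step~5 adds only balls of the right color. Components that miss a color hold at most $(1-\alpha)K$ balls, so $L$ components that pass the size check have distinct colors. If the check fails, the output is zero. This proves the first claim.

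By (T1), Steps~2 and~3 find every vertex and edge of every $\cG_\ell$, where $j\in S_\ell$ is identified with its ball. If all the $\cC_\ell$ are non-empty, they therefore lie in $L$ distinct components of $\cG$. Each of these has at least $(1-p)\alpha K>pK$ balls, and together they omit at most $pK<\alpha K$ balls. So they are the $L$ largest, and they pass the check.
\end{proof}

Property~1 follows from Lemmas~\ref{lem:tests} and~\ref{lem:dec}. By Lemma~\ref{lem:giant}, all the $\cC_\ell$ are non-empty except with probability $L\delta=e^{-\Omega(K)}$, which gives property~2. The law of $\cG_\ell$ is invariant under permutations of $S_\ell$, and a non-empty $\cC_\ell$ omits at most a fraction $p$ of $S_\ell$. Hence $\PP\{\cC_\ell\ne\emptyset,\ j\notin\cC_\ell\}\le p$ for each $j\in S_\ell$. So $\beta^{(\ell)}_j$ is missed with probability at most $p+L\delta$, which is property~3.

\subsection{Time Complexity}
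Steps~1 and~2 take constant time per bin. Duplicates are recognized by keeping, with each coordinate, the at most $L$ values found there. Step~3 examines $d$ bins per vertex, and Step~4 is a graph search. For Step~5, maintain the residual of each stored vector against each estimate. A ball that enters an estimate changes residuals in only $d$ bins, and only these are tested again. Each estimate receives at most $K$ balls. The total time is $\Theta(dK)$, and Theorem~\ref{thm:one} is proved.\hfill$\square$

\section{Proof of Theorem~\ref{thm:two}}\label{app:two}
Declare every bin open for both colors. Lemmas~\ref{lem:cut}, \ref{lem:giant}, and~\ref{lem:dec} apply unchanged, so the three properties follow as above once (T1) and (T2) hold with probability $1-\cO(n^{-c})$.

\subsection{Noise Reduction}
\begin{lemma}\label{lem:em}
Let the two noiseless answers $\mu_1,\mu_2$ to a query lie in $\Delta\mathbb{Z}\cap[-\Lambda\Delta,\Lambda\Delta]$, where $\Lambda\ge1$. Then its denoised values are $\mu_1,\mu_2$, except with probability $6\exp(-c_0N/\Lambda^2)$, for an absolute constant $c_0>0$.
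\end{lemma}
\begin{proof}
Rescale so that $\Delta=1$ and $\sigma^2\le3/16$. Both $\mu=(\mu_1+\mu_2)/2$ and $\theta=|\mu_1-\mu_2|/2$ lie in $\frac12\mathbb{Z}$. Write $Y=y-\mu=\varepsilon\theta+w$, with $\varepsilon$ a uniform sign. By Bayes' rule, $\EE[\varepsilon\mid Y]=\tanh(\theta Y/\sigma^2)$. Since $\EE[\varepsilon Y]=\theta$, the three variables
\[
Y,\qquad Y^2-\sigma^2-\theta^2,\qquad Y\tanh(\theta Y/\sigma^2)-\theta
\]
have mean zero. Each is at most $2\Lambda(1+|w|)^2$ in absolute value.

Bernstein's inequality~\cite[Corollary~2.8.3]{Ver} states that if $\EE X=0$ and $\EE e^{|X|/\kappa}\le2$, then the average of $N$ independent copies of $X$ exceeds $\eta$ in absolute value with probability at most $2\exp(-c_1N\min\{\eta^2/\kappa^2,\eta/\kappa\})$, where $c_1>0$ is absolute. It applies here with $\kappa$ an absolute multiple of $\Lambda$. So, except with the stated probability, the averages of the three variables over batches $1$, $2$, and $3$ respectively are at most $0.02$ in absolute value. Assume this.

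Then $\hat\mu=\mu$. If $\theta=0$, then $\theta_0^2\le0.02<1/16$, so $\hat\theta=0$. Otherwise $\theta\ge1/2$, $\theta_0>1/4$, and $|F(\theta)-\theta|\le0.02$. For any $t\ge1/4$, putting $x=2t|Y|/\sigma^2$ gives
\[
0\le|Y|-Y\tanh(tY/\sigma^2)=\frac{\sigma^2}{t}\cdot\frac{x}{1+e^x}\le\frac34e^{-5/4}<0.22 .
\]
Here we used the tangent line bound $e^x\ge e^{5/4}(x-1/4)\ge e^{5/4}x-1$. Thus $F(t)$ and $F(\theta)$ both lie in $[\langle|Y|\rangle_3-0.22,\ \langle|Y|\rangle_3]$, so $|F(t)-\theta|\le0.24$. In particular $F(t)>1/4$. By induction, every EM iterate after $\theta_0$ is within $0.24$ of $\theta$, and so rounds to $\theta$.
\end{proof}

\subsection{Correctness of the Primitives}
Let $h=\lceil(c+1)\log_2n\rceil$. A given bin contains $h$ or more indices of $S_1\cup S_2$ with probability at most $\binom Kh(3K)^{-h}\le n^{-c-1}$. Since $M=\cO(n)$, with probability $1-\cO(n^{-c})$ no bin does. Fix such a choice of bins.

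All query entries are integers of absolute value at most $2$, so Lemma~\ref{lem:em} applies with $\Lambda=2bh$. There are $\cO(n\log^2n)$ distinct queries. By the choice of $N$, all are denoised correctly with probability $1-\cO(n^{-c})$. In the consecutive summation check, the correct order $(u_1',u_2')$ then passes. The other order fails, because $u_1+u_2'$ equals neither $u_1+u_1'$ nor $u_2+u_2'$. This proves (T1).

The set $\cZ$ does not depend on the signs in $\bP$, and $|\cZ|\le4M2^h=\cO(n^{c+2})$. Suppose that $\bz\ne v\be_j$. A sign row is orthogonal to $\bz-v\be_j$ with probability at most $1/2$, as one sees by fixing all its signs except one at a non-zero entry. A union bound over the $\cO(n^{c+3})$ triples $(\bz,j,v)$ shows that (T2) fails with probability $\cO(n^{c+3}2^{-P_2})=\cO(n^{-c})$.

\subsection{Sample and Time Complexities}
There are $m=3NM\cdot\Theta(\log^2n)=\Theta(K\log^5n)$ measurements, and Step~1 takes time $\Theta(m)$. Under (T1) and (T2), Steps~2--5 perform $\cO(K)$ operations on vectors of length $\cO(\log n)$, as in Appendix~\ref{app:one}. Stopping the decoder if it exceeds that count makes the time bound unconditional. This proves Theorem~\ref{thm:two}.\hfill$\square$

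\end{document}
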